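\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title[Stiff fibers at finite strain]{Homogenization of stiff fibers in finite elasticity: Cosserat limits and kinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a three-dimensional hyperelastic body reinforced by a periodic array of stiff elastic fibers, with no smallness assumption on the deformation and no convexity assumption on the energy. We first determine, for every size of the bending stiffness, which deformations can be reached with bounded energy as the period tends to zero. For thin fibers at the critical stiffness, we prove $\Gamma$-convergence to a Cosserat continuum whose material lines are inextensible Kirchhoff rods. This is the finite-strain version of the second-gradient theorem of Pideri and Seppecher. Below the critical stiffness we identify two further limits. In one, the fibers crumple individually at no cost. In the other, which we treat also at positive volume fraction, they kink collectively and one obtains a relaxed ideal fiber-reinforced solid. The proof of the latter result uses a Lipschitz truncation with sharp constant for a single partial derivative.
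\end{abstract}

\maketitle

\section{Introduction}
Cord-reinforced rubber, textile composites and many biological tissues consist of a soft matrix and of long fibers that bend easily but hardly stretch. Two families of continuum models describe their large deformations. In the ideal fiber-reinforced solid \cite{AR55,Sp72}, the fibers appear only through an inextensibility constraint. In the second-gradient and Cosserat theories of Spencer and Soldatos \cite{SS07} and Steigmann \cite{St12}, they also resist flexure and twist. Both kinds of model are postulated. One would like to know whether, and for which ranges of the parameters, they follow from ordinary three-dimensional elasticity.

In linearized elasticity this is well understood. Pideri and Seppecher \cite{PS97} proved that thin fibers of a critical stiffness produce a second-gradient material. Other scalings, including those with nonlocal capacitary effects, are treated in \cite{BB98,BG05}. For the Saint Venant--Kirchhoff law with adhesion conditions between the phases, a second-gradient limit was obtained by El Jarroudi \cite{EJ13}. For general frame-indifferent energies, the closest work is that of Engl, Kreisbeck and Ritorto \cite{EKR22}, which builds on the asymptotic rigidity theory for layers in \cite{CK17,CK20}. They characterize the weak $W^{1,p}$-limits, $p>2$, of deformations that are rigid on fibers of positive volume fraction, and they extend the necessity part to very stiff fibers. In their regime the fibers stay straight, and the limit energy is not computed. To our knowledge, neither of the two continuum theories has been derived from general finite elasticity. We give such derivations here.

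Two difficulties are absent from the linear theory. First, inextensibility is a nonconvex constraint, and averaging a deformation over a periodicity cell destroys it. Second, a fiber can shorten its span by buckling, either alone or together with its neighbors.

Let us describe the model. The body occupies $\Omega=\omega\times(0,L)$, where $\omega\subset\R^2$ is a bounded Lipschitz domain, and we write $x=(x',x_3)$. The shape of the fibers is given by a Lipschitz domain $S$ contained in the unit disk, with $\int_S\xi\dd\xi=0$. Their spacing is $\eps$ and their radius is $r=r_\eps\in(0,\theta_0\eps]$, for a fixed $\theta_0<\frac12$. With $Y=[-\frac12,\frac12)^2$, $Y^i_\eps=\eps(i+Y)$ and $I_\eps=\{i\in\Z^2:Y_\eps^i\subset\omega\}$, set
\[
T_\eps^i=(\eps i+rS)\times(0,L),\qquad T_\eps=\bigcup_{i\in I_\eps}T^i_\eps .
\]
Given $p\in(1,\infty)$ and a stiffness contrast $k=k_\eps$, the energy is
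\[
E_\eps(u)=\int_{\Omega\setminus T_\eps}W(\nabla u)\dd x+k\int_{T_\eps}V(\nabla u)\dd x\qquad\text{for }u\in W^{1,p}(\Omega;\R^3),
\]
and $E_\eps=\infty$ on the rest of $L^p(\Omega;\R^3)$. The densities $W,V:\R^{3\times3}\to[0,\infty)$ are continuous, and for some $c,C>0$,
\begin{gather}
c|F|^p-C\le W(F)\le C(1+|F|^p),\label{W}\\
V(F)\ge\max\{c\dist^2(F,SO(3)),\ c|F|^p-C\}.\label{V}
\end{gather}
Moreover, $V(RF)=V(F)$ for $R\in SO(3)$, $V(I)=0$, and $V$ is $C^2$ near $I$.

Three numbers govern the asymptotics: the axial stiffness $a$, the bending stiffness $b$, and a length $\ell$ that measures how far a fiber can move relative to the matrix,
\[
a=\frac{kr^2}{\eps^2},\qquad b=\frac{kr^4}{\eps^2},\qquad
\ell=\begin{cases}\eps&\text{if }p>2,\\ \eps\sqrt{\log(\eps/r)}&\text{if }p=2,\\ \eps(\eps/r)^{2/p-1}&\text{if }p<2.\end{cases}
\]
We assume throughout that, as $\eps\to0$,
\begin{equation}\label{standing}
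a\to\infty,\qquad \ell\to0,\qquad b\to\beta\in[0,\infty].
\end{equation}
The scaling of \cite{PS97} is $p=2$, $r/\eps\to0$, $\ell\to0$ and $0<\beta<\infty$. Define
\[
\cA_\beta=\begin{cases}
\{u\in W^{1,p}(\Omega;\R^3):|\partial_3u|\le1\}&\text{if }\beta=0,\\
\{u\in W^{1,p}(\Omega;\R^3):|\partial_3u|=1,\ \partial_3^2u\in L^2\}&\text{if }0<\beta<\infty,\\
\{u\in W^{1,p}(\Omega;\R^3):|\partial_3u|=1,\ \partial_3^2u=0\}&\text{if }\beta=\infty.
\end{cases}
\]
Our first result says that these are exactly the attainable deformations, whatever the volume fraction.

\begin{theorem}[Asymptotic rigidity of elastic fibers]\label{thm:rig}
If $\int_\Omega u_\eps\dd x=0$ and $\sup_\eps E_\eps(u_\eps)<\infty$, then a subsequence of $(u_\eps)_\eps$ converges weakly in $W^{1,p}(\Omega;\R^3)$ to an element of $\cA_\beta$. Conversely, every $u\in\cA_\beta$ is the weak $W^{1,p}$-limit of a family with $\limsup_{\eps\to0}E_\eps(u_\eps)<\infty$.
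\end{theorem}

For the converse we use a reparametrization that is constant across the stiff components, a device employed for layers in \cite[Lemma~3.3]{DFK21} and for rigid fibers in \cite{EKR22}. We combine it with an average over small shifts, so that each fiber copies one well-chosen material line of $u$. No smoothing of $u$ is then needed when $\beta>0$.

To state the limit energy, let $V_2(G)=\frac12D^2V(I)[G,G]$. For a skew-symmetric matrix $A$ and a curve $y\in L^p(0,L;\R^3)$, put
\begin{align}
q(A)&=\min_{\chi\in H^1(S;\R^3)}\int_SV_2\big(\partial_1\chi\,|\,\partial_2\chi\,|\,A(\xi,0)\big)\dd\xi,\label{q}\\
\cR(y)&=\inf\Big\{\int_0^Lq(R^TR')\dd s:\ R\in H^1(0,L;SO(3)),\ Re_3=y'\Big\},\notag
\end{align}
with $\inf\emptyset=\infty$. Thus $q$ is the bending-torsion form of \cite{MM03}. Finally, let
\[
\cB(u)=\int_\omega\cR(u(x',\cdot))\dd x',
\]
and let $W^\qc$ be the quasiconvex envelope of $W$. All $\Gamma$-limits are taken in the strong topology of $L^p(\Omega;\R^3)$; see \cite{DM93}.

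\begin{theorem}[The Cosserat limit]\label{thm:bend}
Let $r/\eps\to0$ and $0<\beta\le\infty$. Then $E_\eps$ $\Gamma$-converges to
\[
E(u)=\begin{cases}\displaystyle\int_\Omega W^\qc(\nabla u)\dd x+\beta\,\cB(u)&\text{if }u\in\cA_\beta,\\ \infty&\text{otherwise,}\end{cases}
\]
where the term $\beta\,\cB(u)$ is omitted if $\beta=\infty$.
\end{theorem}

If $S$ is the unit disk and $V$ is isotropic with Young's modulus $E_f$, then $\cB(u)=\frac{\pi}{8}E_f\int_\Omega|\partial_3^2u|^2\dd x$, and $E$ is a second-gradient energy. In general, the definition of $\cB$ involves a minimization over a field of rotations with $Re_3=\partial_3u$, as in \cite{St12}.

When $\beta=0$, the limit depends on whether $\sqrt b$ is larger or smaller than $\ell$. Let
\[
\cM=\{F\in\R^{3\times3}:|Fe_3|=1\},
\]
and let $W_0$ be the restriction of $W^\qc$ to $\cM$. For $0<\theta<\frac12$, let $T=(\Z^2+\theta S)\times\R$ and $Q_N=(-\frac12,N-\frac12)^2\times(0,N)$. For $F\in\cM$ we define, in analogy with the multi-cell formula of \cite{Mu87},
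\begin{equation}\label{cell}
W_\theta(F)=\inf_{N\in\mathbb N}\ \inf_\varphi\ \frac1{N^3}\int_{Q_N\setminus T}W^\qc(F+\nabla\varphi)\dd x,
\end{equation}
where $\varphi\in W^{1,p}_{\rm loc}(\R^3;\R^3)$ is $N\Z^3$-periodic and $F+\nabla\varphi\in SO(3)$ a.e.\ in $T$. For $g:\cM\to[0,\infty)$ and $F\in\R^{3\times3}$, set
\begin{equation}\label{env}
g_m(F)=\inf_{G\in\cM}\big(g(G)+m|F-G|^p\big),\qquad \overline g(F)=\sup_{m\in\mathbb N}g_m^\qc(F).
\end{equation}
For $g=W_\theta$, $0\le\theta<\frac12$, the function $\overline g$ is finite exactly when $|Fe_3|\le1$. It is the relaxed density of the ideal fiber-reinforced solid with energy $g$ (Proposition~\ref{prop:relax}).

\begin{theorem}[Limits without bending energy]\label{thm:sub}
Let $\beta=0$.
\begin{itemize}
\item[(i)] Suppose that $b/\ell^2\to\infty$, and that either $r/\eps\to\theta=0$ or $r=\theta\eps$ with $0<\theta<\frac12$. Then $E_\eps$ $\Gamma$-converges to the functional equal to $\int_\Omega\overline{W_\theta}(\nabla u)\dd x$ on $\cA_0$ and to $\infty$ elsewhere.
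\item[(ii)] Suppose that $b/\ell^2\to0$. Then $E_\eps$ $\Gamma$-converges to the functional equal to $\int_\Omega W^\qc(\nabla u)\dd x$ on $\cA_0$ and to $\infty$ elsewhere.
\end{itemize}
\end{theorem}

At positive volume fraction, part (i) covers every contrast with $1\ll k\ll\eps^{-2}$. For thin fibers the limits in (i) and (ii) differ. In Remark~\ref{rem:rosen} we compute $\overline{W_0}$ for generalized neo-Hookean matrices and recover Rosen's value of the compressive strength.

The delicate point in (i) is that the lower bound only sees nearly inextensible fields. Recovery sequences, on the other hand, must respect the constraint to very high accuracy, since $a$ can be huge. The sharp truncation theorem of M\"uller \cite{Mu99} does not apply, because the convex hull of $\cM$ is unbounded. Lemma~\ref{lem:trunc} provides a substitute.

We point out the limits of the analysis. The growth condition \eqref{W} does not enforce non-interpenetration. Also, in the borderline case $b\sim\ell^2$, and for positive volume fraction with $\beta>0$, we determine the domain of the limit energy (Theorem~\ref{thm:rig}) but not its value.

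Section~\ref{sec:prel} recalls the known results that we use. Theorems~\ref{thm:rig} and~\ref{thm:bend} are proved in Sections~\ref{sec:rig} and~\ref{sec:bend}. Section~\ref{sec:relax} contains the truncation and the relaxation result. The lower bound for Theorem~\ref{thm:sub}\,(i) is the subject of Section~\ref{sec:lower}, and Section~\ref{sec:sub} completes the proof of that theorem.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $B_\rho$ for the disk of radius $\rho$ centered at $0\in\R^2$, $\mathbb S^2$ for the unit sphere in $\R^3$, $\nabla'=(\partial_1,\partial_2)$, and $\|\cdot\|_p$ for the $L^p$-norm. We set $\omega_\eps=\bigcup_{i\in I_\eps}Y^i_\eps$ and $\Omega_\eps=\omega_\eps\times(0,L)$. Fix $\kappa>1$ with $\kappa^3\theta_0<\frac12$, and $\zeta\in C_c^\infty(B_\kappa;[0,1])$ with $\zeta=1$ on $B_1$. The parameter $\eps$ is always small, and constants do not depend on it. Note that $\ell\ge c\eps$, $b=ar^2$ and $k\ge a\to\infty$. In particular, a bound on $E_\eps(u_\eps)$ gives a bound on $\|\nabla u_\eps\|_{L^p(\Omega)}$.

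\subsection{Quasiconvexity and Young measures}
Let $f\ge0$ be continuous with growth \eqref{W}, and let $U\subset\R^3$ be open and bounded. Then $f^\qc$ satisfies \eqref{W} and
\begin{equation}\label{plip}
|f^\qc(F)-f^\qc(G)|\le C(1+|F|^{p-1}+|G|^{p-1})|F-G|.
\end{equation}
The integral of $f^\qc(\nabla u)$ is sequentially weakly lower semicontinuous on $W^{1,p}$. Every $u\in W^{1,p}(U;\R^3)$ is the $L^p$-limit of maps $u_j\in u+W_0^{1,p}$ with $\int_Uf(\nabla u_j)\to\int_Uf^\qc(\nabla u)$. See \cite[Chapters 5, 8 and 9]{Da08}. Taking $U=\Omega\setminus\overline{T_\eps}$, we see that replacing $W$ by $W^\qc$ does not change the lower semicontinuous envelope of $E_\eps$, and hence does not change the $\Gamma$-limits. \emph{From now on we assume that $W=W^\qc$.}

If $v_j\rightharpoonup u$ in $W^{1,p}(\Omega;\R^3)$, a subsequence of $(\nabla v_j)$ generates a Young measure $(\nu_x)_{x\in\Omega}$. Along it, for $f$ as above,
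\begin{equation}\label{YM}
\liminf_j\int_\Omega f(\nabla v_j)\dd x\ge\int_\Omega\langle\nu_x,f\rangle\dd x\ge\int_\Omega f^\qc(\nabla u)\dd x,
\end{equation}
see \cite{KP94}. By the decomposition lemma \cite{FMP98}, $\nu$ is also generated by the gradients of a sequence $\tilde v_j\rightharpoonup u$ with $(|\nabla\tilde v_j|^p)$ equi-integrable. For this sequence, $\int f(\nabla\tilde v_j)\to\int\langle\nu_x,f\rangle$ whenever $f$ is continuous and $|f|\le C(1+|\cdot|^p)$.

\subsection{Geometric rigidity and thin rods}
If $U\subset\R^3$ is a bounded Lipschitz domain and $1<s<\infty$, then for each $v\in W^{1,s}(U;\R^3)$ there is $R\in SO(3)$ with
\begin{equation}\label{FJM}
\|\nabla v-R\|_{L^s(U)}\le C\|\dist(\nabla v,SO(3))\|_{L^s(U)}.
\end{equation}
The constant is invariant under dilations and uniform over uniformly bi-Lipschitz images of $U$; see \cite{FJM02}, and \cite{CS06} for $s\ne2$.

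The compactness and lower bound theorems of Mora and M\"uller \cite{MM03} give the following. If $v_r\in H^1(rS\times(0,L);\R^3)$, and the means of $v_r$ over the cross-sections converge to $y$ in $L^p(0,L;\R^3)$ as $r\to0$, then
\begin{equation}\label{MM}
\liminf_{r\to0}r^{-4}\int_{rS\times(0,L)}V(\nabla v_r)\dd x\ge\cR(y).
\end{equation}
The quadratic form $q$ is positive definite. Hence $\cR$ is lower semicontinuous on $L^p$, and the infimum defining it is attained when finite. Using a parallel frame, one sees that $\cR(y)$ is finite exactly when $y\in H^2$ and $|y'|=1$, and that in this case $c\|y''\|_2^2\le\cR(y)\le C\|y''\|_2^2$.

\section{Asymptotic rigidity of fibered structures}\label{sec:rig}

We begin with the estimates behind the first part of Theorem~\ref{thm:rig}. Given $u_\eps$, define the centerlines of the fibers by
\[
y_\eps(x)=\fint_{\eps i+rS}u_\eps(z,x_3)\dd z\qquad\text{for }x'\in Y^i_\eps,\ i\in I_\eps.
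\]

\begin{proposition}[Behavior of the centerlines]\label{prop:center}
Let $u_\eps\to u$ in $L^p$ and $\sup_\eps E_\eps(u_\eps)<\infty$. There are $t_\eps:\Omega_\eps\to\mathbb S^2$, independent of $x'$ on each cell, such that
\begin{equation}\label{center}
\|u_\eps-y_\eps\|_{L^p(\Omega_\eps)}\le C\ell,\qquad
\|\partial_3y_\eps-t_\eps\|^2_{L^2(\Omega_\eps)}\le\frac Ca,\qquad
\|\partial_3t_\eps\|^2_{L^2(\Omega_\eps)}\le\frac Cb.
\end{equation}
Moreover, $u\in\cA_\beta$.
\end{proposition}

\begin{proof}
The first bound is a capacitary Poincar\'e inequality, cf.~\cite{BB98}. Let $v\in W^{1,p}(\eps Y)$, and let $n$ be the largest integer with $2^nr\le\eps/2$. For $0\le j\le n$, let $m_j$ be the mean of $v$ on $A_j=B_{2^jr}\setminus B_{2^{j-1}r}$. By scaling, $\|v-m_n\|_p\le C\eps\|\nabla v\|_p$ and
\[
\Big|\fint_{rS}v-m_0\Big|\le Cr^{1-\frac2p}\|\nabla v\|_{L^p(B_r)},\qquad
|m_j-m_{j+1}|\le C(2^jr)^{1-\frac2p}\|\nabla v\|_{L^p(A_j\cup A_{j+1})}.
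\]
Summing with H\"older's inequality gives $\|v-\fint_{rS}v\|_p\le C\ell\|\nabla v\|_p$. We apply this in each cell and at each height.

Next, divide $(0,L)$ into intervals $J_n$ of equal length in $[r,2r]$, and fix $i$. By \eqref{FJM} with $s=2$, we obtain a rotation $R_n$ for each piece $(\eps i+rS)\times J_n$. The same estimate on two adjacent pieces bounds $r^3|R_n-R_{n+1}|^2$ by a constant times the integral of $\dist^2(\nabla u_\eps,SO(3))$ over them. Let $t_\eps$ interpolate the vectors $R_ne_3$ at the midpoints of the $J_n$ along shortest geodesics, and let it be constant near $0$ and $L$. Then
\[
\int_0^L|\partial_3y_\eps-t_\eps|^2+r^2|\partial_3t_\eps|^2\dd x_3\le Cr^{-2}\int_{T^i_\eps}V(\nabla u_\eps)\dd x .
\]
Multiplying by $\eps^2$ and summing over $i$ proves the remaining bounds in \eqref{center}.

Along a subsequence, for a.e.\ $x'$, we have $y_\eps(x',\cdot)\to u(x',\cdot)$ in $L^p$ and $(\partial_3y_\eps-t_\eps)(x',\cdot)\to0$ in $L^2$. Thus $t_\eps(x',\cdot)\to\partial_3u(x',\cdot)$ in distributions, and $|\partial_3u|\le1$. If $\beta>0$, Fatou's lemma gives
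\[
\int_\omega\liminf_{\eps\to0}\|\partial_3t_\eps(x',\cdot)\|_2^2\dd x'\le C/\beta .
\]
For a.e.\ $x'$, a further subsequence of $t_\eps(x',\cdot)$ therefore converges weakly in $H^1$ and uniformly. Hence $|\partial_3u|=1$ and $\|\partial_3^2u\|_2^2\le C/\beta$, where the right-hand side vanishes if $\beta=\infty$.
\end{proof}

The next proposition inserts the fibers into a given deformation. Its error terms are explicit, so it also yields recovery sequences.

\begin{proposition}[Approximation of maps in $\cA_1$]\label{prop:insert}
Let $u\in\cA_1$ and let $\delta>0$ be small. There are $u_\eps\in W^{1,p}(\Omega;\R^3)$ with $\|u_\eps-u\|_p\le C\eps\|\nabla(u_\eps-u)\|_p$ and, as $\eps\to0$,
\begin{equation}\label{insert}
E_\eps(u_\eps)\le\int_\Omega W(\nabla u)\dd x+C\Big(\delta+\frac{r^2}{\delta^2\eps^2}\Big)\int_\Omega(1+|\nabla u|^p)\dd x+(1+o(1))\,b\,\cB(u)+\eps .
\end{equation}
The constant $C$ does not depend on $u$ or $\delta$.
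\end{proposition}

Its proof needs a version of the upper bound of \cite{MM03} in which the centerline is prescribed. For a curve $y$ with $|y'|=1$, let
\[
\cR_r(y)=\inf_\psi\ r^{-4}\int_{rS\times(0,L)}V\big(\nabla(y(x_3)+\psi(x))\big)\dd x .
\]
Here $\psi:\R^2\times(0,L)\to\R^3$ is Lipschitz, vanishes for $x'\notin B_{\kappa r}$, and satisfies $|\nabla\psi|\le C_0$. The functional $\cR_r$ is upper semicontinuous under $L^1$-convergence of $y'$. In particular, $x'\mapsto\cR_r(u(x',\cdot))$ is measurable for $u\in\cA_1$.

\begin{lemma}[Thickening a curve]\label{lem:thick}
If $C_0$ is a sufficiently large constant, then for every $y$ with $\cR(y)<\infty$,
\[
\cR_r(y)\le C\cR(y)\quad\text{for }0<r\le L,\qquad\limsup_{r\to0}\cR_r(y)\le\cR(y).
\]
The constants do not depend on $y$.
\end{lemma}

\begin{proof}
Let $R$ be optimal for $\cR(y)$. Divide $(0,L)$ into intervals of equal length in $[r,2r]$, and let $R_r$ interpolate the nodal values of $R$ along shortest geodesics of $SO(3)$, at constant speed. Then $|R_r'|\le C/r$, $\|R_r'\|_2\le\|R'\|_2$, and $R_r\to R$ uniformly. It follows that $R_r\to R$ strongly in $H^1$. As $R_r-R$ vanishes at the nodes,
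\begin{equation}\label{interp}
r^{-1}\|R_r-R\|_2\le2\|R_r'-R'\|_2 .
\end{equation}
For $\chi\in C^1_c(B_\kappa\times[0,L];\R^3)$ and $\xi=x'/r$, put
\[
\psi(x)=\zeta(\xi)R_r(x_3)(x',0)+r^2R_r(x_3)\chi(\xi,x_3).
\]
The gradient of the first term is bounded by a constant, which we call $C_0-1$. That of the second is $O(r)$. With $A_r=R_r^TR_r'$, we have $R_r^T\nabla(y+\psi)=I+rG_r$ for $\xi\in S$, where
\[
G_r=\Big(\partial_1\chi\,\Big|\,\partial_2\chi\,\Big|\,A_r(\xi,0)+r^{-1}R_r^T(R-R_r)e_3+r(A_r\chi+\partial_3\chi)\Big).
\]
The field $rG_r$ is uniformly bounded, and $V(I+H)\le C|H|^2$ on bounded sets. The choice $\chi=0$ and \eqref{interp} give $\cR_r(y)\le C\|R'\|_2^2\le C\cR(y)$.

For general $\chi$, \eqref{interp} shows that $G_r\to G=(\partial_1\chi|\partial_2\chi|R^TR'(\xi,0))$ in $L^2(S\times(0,L))$. By Taylor expansion and Vitali's theorem, $r^{-2}V(I+rG_r)\to V_2(G)$ in $L^1$. Hence $\limsup_r\cR_r(y)\le\int_{S\times(0,L)}V_2(G)$. A minimizer in \eqref{q} can be chosen to depend linearly on $A$. For $A=R^TR'$ it belongs to $L^2(0,L;H^1(S;\R^3))$, and we conclude by approximating it with functions $\chi$ as above.
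\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:insert}]
We leave $u$ unchanged outside $\Omega_\eps$, and work in one column $Z=Y^i_\eps\times(0,L)$, translated so that $i=0$. For $z\in B_1$, let
\[
\Phi_z(x')=\Big(1-\zeta\Big(\frac{x'}{\kappa r}\Big)\Big)x'+\delta\eps\,\zeta\Big(\frac{x'}{\kappa^2\theta_0\eps}\Big)z,\qquad u^z(x)=u(\Phi_z(x'),x_3).
\]
The map $\Phi_z$ is uniformly Lipschitz, sends the cell into itself, and is the identity outside $B_{\kappa^3\theta_0\eps}$. Outside $D=B_{\kappa^2r}$ it agrees with a diffeomorphism of the cell whose gradient is within $C\delta$ of the identity. On $D$ we have $\Phi_z=\Phi_0+\delta\eps z$, and on $B_{\kappa r}$ we have $\Phi_z=\delta\eps z$.

For smooth $u$, the chain rule and Fubini's theorem give
\begin{equation}\label{core}
\fint_{B_1}\int_{D\times(0,L)}(1+|\nabla u^z|^p)\dd x\dd z\le\frac{Cr^2}{\delta^2\eps^2}\int_Z(1+|\nabla u|^p)\dd x .
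\end{equation}
The same computation shows that the linear map $u\mapsto(u^z)_z$ is bounded from $W^{1,p}(Z)$ to $L^p(B_1;W^{1,p}(Z))$. By density, $u^z\in W^{1,p}(Z)$ for a.e.\ $z$, and \eqref{core} holds for our $u$.

On $B_{\kappa r}\times(0,L)$, the map $u^z$ equals the curve $y^z=u(\delta\eps z,\cdot)$, which has finite rod energy for a.e.\ $z$. Add to $u^z$ an almost optimal $\psi$ for $\cR_r(y^z)$. By \eqref{plip} and a change of variables outside $D$, the energy of $u^z+\psi$ in $Z$ exceeds
\[
\int_ZW(\nabla u)\dd x+C\delta\int_Z(1+|\nabla u|^p)\dd x+C\int_{D\times(0,L)}(1+|\nabla u^z|^p)\dd x+b\eps^2\cR_r(y^z)
\]
by as little as we wish. In each column, choose $z$ so that this expression is at most its mean over $B_1$. (Averaging over translations is a familiar device in discretization arguments, see e.g.\ \cite{Ch99}.) This defines $u_\eps$. Since $u_\eps=u$ near the lateral boundary of each column, the $L^p$-bound follows from Poincar\'e's inequality.

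Let $\rho$ be the $Y$-periodic extension of $(\pi\delta^2)^{-1}\mathbf 1_{B_\delta}$. The means of the last terms add up to
\[
b\int_{\omega_\eps}\rho(x'/\eps)\,\cR_r(u(x',\cdot))\dd x'.
\]
By Lemma~\ref{lem:thick}, this vanishes if $\cB(u)=0$. In general, the lemma and dominated convergence give $(\cR_r-\cR)_+(u(x',\cdot))\to0$ in $L^1(\omega)$, while $\rho(\cdot/\eps)\overset*\rightharpoonup1$ in $L^\infty$. The sum is therefore at most $(1+o(1))b\cB(u)$. Together with \eqref{core}, this proves \eqref{insert}.
\end{proof}

For $\beta=0$ we also need a standard construction from one-dimensional convex integration \cite{Gr86}. We include the proof to record the estimates.

\begin{lemma}[Corrugation]\label{lem:corr}\
\begin{itemize}
\item[(i)] The maps $w\in C^\infty(\overline\Omega;\R^3)$ with $\max|\partial_3w|<1$ are dense in $\cA_0$ for the $W^{1,p}$-norm.
\item[(ii)] For such a $w$ and $0<\lambda<1$, there is $w_\lambda\in C^\infty(\overline\Omega;\R^3)$ with
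\[
|\partial_3w_\lambda|=1,\qquad|w_\lambda-w|+|\nabla'(w_\lambda-w)|\le C_w\lambda,\qquad|\partial_3^2w_\lambda|\le C_w/\lambda.
\]
\item[(iii)] For $u\in\cA_0$ there are $w_j\in C^\infty(\overline\Omega;\R^3)$ with $|\partial_3w_j|=1$ such that $w_j\to u$ and $\nabla'w_j\to\nabla'u$ in $L^p$, and $\|\partial_3(w_j-u)\|_2^2\to\int_\Omega(1-|\partial_3u|^2)\dd x$.
\end{itemize}
\end{lemma}

\begin{proof}
Even reflection in $x_3$, partitions of unity and translations in $x'$, and mollification all preserve the condition $|\partial_3u|\le1$. Multiplying the resulting smooth map by a number slightly smaller than one gives (i).

For (ii), take a smooth loop $c_0:\R/\Z\to\mathbb S^2$ such that the interior $U$ of its convex hull contains $\partial_3w(\overline\Omega)$. For $z\in U$, the function $\eta\mapsto\log\int_0^1e^{\eta\cdot(c_0-z)}\dd t$ is coercive on $\R^3$ with positive definite Hessian. Its minimizer $\eta(z)$ is therefore smooth in $z$, and $c_0$ has mean $z$ for the probability density proportional to $e^{\eta(z)\cdot c_0}$. Composing $c_0$ with the inverse of the distribution function of this density, we obtain a smooth map $c:U\times\R/\Z\to\mathbb S^2$ with $\int_0^1c(z,t)\dd t=z$. Set
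\[
w_\lambda(x)=w(x',0)+\int_0^{x_3}c(\partial_3w(x',s),s/\lambda)\dd s.
\]
The function $c(z,t)-z$ and its $z$-derivatives have zero mean in $t$. An integration by parts gives the bound of order $\lambda$, and the other two properties are immediate.

Part (iii) follows by a diagonal argument. The last limit holds because $\partial_3w_j\overset*\rightharpoonup\partial_3u$ and $|\partial_3w_j|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
The first assertion follows from Poincar\'e's inequality and Proposition~\ref{prop:center}. If $\beta>0$, the converse is Proposition~\ref{prop:insert} with a fixed $\delta$, since $\cB=0$ on $\cA_\infty$. If $\beta=0$, apply that proposition to the maps $w_j$ of Lemma~\ref{lem:corr}\,(iii). They are bounded in $W^{1,p}$, so $\Gamma\text{-}\limsup_\eps E_\eps(w_j)\le C$ uniformly in $j$. The $\Gamma$-upper limit is lower semicontinuous, and hence finite at $u$.
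\end{proof}

\section{Homogenization in the bending regime}\label{sec:bend}

When $r/\eps\to0$, sequences of bounded energy satisfy, by \eqref{W} and \eqref{V},
\begin{equation}\label{holes}
\int_{T_\eps}W(\nabla u_\eps)\dd x\le C|T_\eps|+C\int_{T_\eps}V(\nabla u_\eps)\dd x\le C\Big(\frac{r^2}{\eps^2}+\frac1k\Big)\to0.
\end{equation}
The matrix and the fibers can therefore be estimated separately.

\begin{proof}[Proof of Theorem~\ref{thm:bend}]
\emph{Step 1: Lower bound.} Let $u_\eps\to u$ in $L^p$, and pass to a subsequence along which $E_\eps(u_\eps)$ converges to its lower limit, assumed finite. Then $u_\eps\rightharpoonup u$ in $W^{1,p}$, and $u\in\cA_\beta$. By \eqref{holes} and weak lower semicontinuity,
\begin{equation}\label{matrixlb}
\liminf_{\eps\to0}\int_{\Omega\setminus T_\eps}W(\nabla u_\eps)\dd x\ge\int_\Omega W(\nabla u)\dd x.
\end{equation}
This settles the case $\beta=\infty$. If $\beta<\infty$, put $f_\eps(x')=r^{-4}\int_{T^i_\eps}V(\nabla u_\eps)\dd x$ for $x'\in Y_\eps^i$. The energy of the fibers equals $b\int_{\omega_\eps}f_\eps\dd x'$. By \eqref{center}, along a subsequence, $y_\eps(x',\cdot)\to u(x',\cdot)$ in $L^p$ for a.e.\ $x'$. For these $x'$, \eqref{MM} gives $\liminf_\eps f_\eps(x')\ge\cR(u(x',\cdot))$. By Fatou's lemma, the fibers contribute at least $\beta\cB(u)$.

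\emph{Step 2: Upper bound.} For $u\in\cA_\beta$, the maps of Proposition~\ref{prop:insert} have bounded energy, and so converge to $u$ in $L^p$. Since $r/\eps\to0$,
\[
\Gamma\text{-}\limsup_{\eps\to0}E_\eps(u)\le E(u)+C\delta\int_\Omega(1+|\nabla u|^p)\dd x.
\]
We conclude by letting $\delta\to0$.
\end{proof}

\begin{remark}[Several families of fibers]
Let $\Omega$ be a cube, reinforced by two or three such families parallel to the coordinate axes. Suppose that the axes of fibers from different families are at distance at least $\eps/2$. Step 1 applies to each family separately. Since $r/\eps\to0$, we may take $\kappa^3\theta_0<\frac14$, and then the modifications of Proposition~\ref{prop:insert} take place in disjoint tubes. Theorem~\ref{thm:bend} thus holds with one constraint and one rod energy for each family. With two families, the material planes spanned by the fibers are inextensible nets with bending stiffness, as in \cite{WP86}.
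\end{remark}

\section{Relaxation under the inextensibility constraint}\label{sec:relax}

In this section, $g:\cM\to[0,\infty)$ is continuous and satisfies \eqref{W} on $\cM$. The functions $g_m$ in \eqref{env} are continuous and satisfy \eqref{W}. They increase to $g$ on $\cM$ and to $\infty$ elsewhere. Since $g_m(F)\ge m(|Fe_3|-1)_+^p$ and the right-hand side is convex, $\overline g(F)=\infty$ if $|Fe_3|>1$. If $|Fe_3|\le1$, then $F$ lies on a rank-one segment with endpoints in $\cM$, and so $\overline g(F)\le C(1+|F|^p)$.

Increasing limits of finite quasiconvex functions are the natural lower semicontinuous densities in constrained problems, cf.~\cite{Kr15}. What must be shown is that $\overline g$ can be reached by smooth maps that satisfy the constraint exactly.

\begin{proposition}[Exactly inextensible recovery sequences]\label{prop:relax}
For every $u\in\cA_0$ there are $w_j\in C^\infty(\overline\Omega;\R^3)$ with $|\partial_3w_j|=1$ such that $w_j\rightharpoonup u$ in $W^{1,p}$ and
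\[
\lim_{j\to\infty}\int_\Omega g(\nabla w_j)\dd x=\int_\Omega\overline g(\nabla u)\dd x.
\]
\end{proposition}

The main ingredient is the following truncation. We extend maps on $\Omega$ to $\omega\times\R$ by making them even and $2L$-periodic in $x_3$. We denote by $M$ the centered Hardy--Littlewood maximal operator in the variable $x_3$, applied to the modulus of a function. It is bounded on $L^p$ of a period. As in \cite{Mu99}, the sharp constant comes from averaging. Here the radius of the average is chosen line by line, in a way that is stable under changes of the line.

\begin{lemma}[Truncation of one partial derivative]\label{lem:trunc}
For $0<\gamma<1$ there are $c_\gamma,C_\gamma>0$ with the following property. Let $v\in W^{1,p}(\Omega;\R^3)$ and $e=(|\partial_3v|-1)_+$. Then there is $w\in W^{1,p}(\Omega;\R^3)$ such that, almost everywhere,
\[
|\partial_3w|\le1+3\gamma,\qquad|w|\le C_\gamma Mv,\qquad|\nabla'w|\le C_\gamma M(\nabla'v),\qquad w=v\ \text{ on }\{Me\le c_\gamma\}.
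\]
\end{lemma}

\begin{proof}
\emph{Step 1: An operator on curves.} Fix $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$ and $\int\phi=1$. For a $2L$-periodic $y\in W^{1,p}_{\rm loc}(\R;\R^3)$, let
\[
y_\tau(s)=\int\phi(t)y(s+\tau t)\dd t\quad(\tau\ge0),\qquad[y]_\tau(s)=|\partial_sy_\tau(s)|+\gamma|\partial_\tau y_\tau(s)|\quad(\tau>0).
\]
For fixed $\tau$ and $s$, the second expression is a seminorm in $y$. Differentiating under the integral, and integrating by parts, we find
\begin{equation}\label{semi}
[y]_\tau(s)\le(1+\gamma)\int\phi(t)|y'(s+\tau t)|\dd t,\qquad\tau[y]_\tau(s)\le C\fint_{s-\tau}^{s+\tau}|y|.
\end{equation}
Let $\vartheta$ equal $0$ on $[0,1+2\gamma]$, equal $2$ on $[1+4\gamma,\infty)$, and be affine in between. Define
\[
h_y(s)=\sup_{\tau>0,\ \sigma\in\R}\Big(\tau\,\vartheta\big([y]_\tau(\sigma)\big)-\gamma|s-\sigma|\Big)_+,\qquad\cT y(s)=y_{h_y(s)}(s).
\]
By \eqref{semi} and $\vartheta(n)\le2n$, the function $h_y$ is finite. It is periodic and $\gamma$-Lipschitz. Only pairs with $|s-\sigma|\le2\tau/\gamma$ contribute to the supremum. Taking $\sigma=s$ shows that $\vartheta([y]_\tau(s))\le1$ when $\tau\ge h_y(s)$. In other words,
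\begin{equation}\label{stop}
[y]_\tau(s)\le1+3\gamma\qquad\text{if }\tau>0\text{ and }\tau\ge h_y(s).
\end{equation}

\emph{Step 2: The derivative and the exceptional set.} For $|t|\le1$, the map $s\mapsto s+th_y(s)$ is bi-Lipschitz. Hence $\cT y$ is absolutely continuous, and
\[
(\cT y)'(s)=\int\phi(t)\,y'(s+th_y(s))\,(1+th_y'(s))\dd t .
\]
Where $h_y>0$, the modulus of this expression is at most $[y]_{h_y(s)}(s)\le1+3\gamma$. Almost everywhere on $\{h_y=0\}$ it equals $|y'(s)|$, which is at most $1+3\gamma$ by \eqref{stop} with $\tau\to0$.

If $h_y(s)>0$, then $[y]_\tau(\sigma)>1+2\gamma$ for some pair with $|s-\sigma|\le2\tau/\gamma$. With $e=(|y'|-1)_+$, the first bound in \eqref{semi} gives $\int\phi(t)e(\sigma+\tau t)\dd t>\gamma/2$, and therefore $Me(s)>c_\gamma$. Thus $\cT y=y$ on $\{Me\le c_\gamma\}$.

\emph{Step 3: Dependence on the curve.} Let $\tilde y$ be a second curve. Since $\vartheta$ is $\gamma^{-1}$-Lipschitz, the second bound in \eqref{semi} yields
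\[
|h_y-h_{\tilde y}|(s)\le\gamma^{-1}\sup_{|s-\sigma|\le2\tau/\gamma}\tau[y-\tilde y]_\tau(\sigma)\le C_\gamma M(y-\tilde y)(s).
\]
Suppose, by symmetry, that $h=h_y(s)\le\tilde h=h_{\tilde y}(s)$. By \eqref{stop}, $|\partial_\tau y_\tau(s)|\le4/\gamma$ for $\tau>h$. Consequently,
\begin{equation}\label{Tlip}
|\cT y-\cT\tilde y|(s)\le|y_h(s)-y_{\tilde h}(s)|+|(y-\tilde y)_{\tilde h}(s)|\le C_\gamma M(y-\tilde y)(s).
\end{equation}

\emph{Step 4: Conclusion.} Let $w(x',\cdot)=\cT(v(x',\cdot))$. By \eqref{Tlip}, $\cT$ is Lipschitz for the $L^p$-norm, so $w$ is measurable. As $\cT0=0$, we have $|w|\le C_\gamma Mv$. For difference quotients $\Delta$ in a direction $e_\alpha$, $\alpha=1,2$, \eqref{Tlip} gives $|\Delta w|\le C_\gamma M(\Delta v)$. As the step tends to zero, the right-hand side converges in $L^p_{\rm loc}$ to $C_\gamma M(\partial_\alpha v)$. Hence $\partial_\alpha w$ exists and obeys this bound. The other assertions are contained in Step 2.
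\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relax}]
Choose $v_m$ with $\|v_m-u\|_p\le1/m$ and $\int g_m(\nabla v_m)\le\int\overline g(\nabla u)+1/m$. Then $v_m\rightharpoonup u$ in $W^{1,p}$, and a subsequence of the gradients generates a Young measure $\nu$. By \eqref{YM}, $\int\langle\nu_x,g_n\rangle\le\int\overline g(\nabla u)$ for every $n$. Letting $n\to\infty$ shows that $\nu_x$ is supported in $\cM$ for a.e.\ $x$, and that
\begin{equation}\label{nug}
\int_\Omega\langle\nu_x,g\rangle\dd x\le\int_\Omega\overline g(\nabla u)\dd x.
\end{equation}
Let $\tilde v_j\rightharpoonup u$ be an equi-integrable generating sequence for $\nu$. Then $|\partial_3\tilde v_j|\to1$ in $L^p$.

Fix $\gamma$ and truncate $\tilde v_j$ by Lemma~\ref{lem:trunc}. The truncation and its gradient agree a.e.\ with those of $\tilde v_j$ outside a set whose measure tends to zero. The inequality $Mf\le\Lambda+M(f\mathbf 1_{\{|f|>\Lambda\}})$ shows that $M$ preserves equi-integrability of $p$-th powers. The difference between $\tilde v_j$ and its truncation therefore tends to zero in $W^{1,p}$.

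Now let $\gamma=\gamma_j\to0$ slowly, and divide the truncation by $1+3\gamma_j$. We obtain $\hat v_j\in\cA_0$ with $\hat v_j-\tilde v_j\to0$ in $W^{1,p}$, and thus $\int(1-|\partial_3\hat v_j|^2)\to0$. By Lemma~\ref{lem:corr}\,(iii), there are smooth $w_j$ with $|\partial_3w_j|=1$ and $w_j-\hat v_j\to0$ in $W^{1,p}$. Here we use that the third columns of the gradients are bounded. It follows that $\int g(\nabla w_j)\to\int\langle\nu_x,g\rangle$. Finally, \eqref{YM} applied to each $g_m$ shows that equality holds in \eqref{nug}.
\end{proof}

\begin{remark}[An explicit formula and the compressive strength]\label{rem:rosen}
Let $p>3$, and let $W(F)=f(|F|^2)+h(\det F)$ satisfy \eqref{W}, with $f$ convex and nondecreasing and $h$ convex. Then
\[
\overline{W_0}(F)=f(|Fe_1|^2+|Fe_2|^2+1)+h(\det F)\qquad\text{for }|Fe_3|\le1.
\]
Indeed, the right-hand side is a convex function of $(F,\det F)$ that equals $W$ on $\cM$. So the inequality $\ge$ follows from Proposition~\ref{prop:relax} with $u=Fx$, the weak continuity of the determinant, and Jensen's inequality. For $\le$, choose $d\ne0$ orthogonal to $Fe_1\times Fe_2$. Along the line $F+s\,d\otimes e_3$, the determinant and the first two columns are constant, and $F$ lies between two points of $\cM$ on this line. A similar lamination occurs in single-slip plasticity, cf.~\cite{CK17}.

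Suppose in addition that $f,h$ are smooth and $W(I)=0$. An example is $W(F)=|F|^6/27-2\det F+1$. The shear modulus of the matrix is $\mu=2f'(3)$, and for $|Fe_3|\le1$ and $F$ near $I$,
\[
\overline{W_0}(F)=\mu(1-|Fe_3|)+O(|F-I|^2).
\]
In regime (i) of Theorem~\ref{thm:sub}, shortening along the fibers thus sets in at the compressive stress $\mu$. This is Rosen's shear-mode value \cite{Ro65} at vanishing volume fraction. In regime (ii) there is no such threshold.
\end{remark}

\section{A lower bound in the kinking regime}\label{sec:lower}

Throughout this section, the hypotheses of Theorem~\ref{thm:sub}\,(i) are in force. Our goal is the following estimate.

\begin{proposition}[Lower bound]\label{prop:lower}
If $u_\eps\to u$ in $L^p$ and $\sup_\eps E_\eps(u_\eps)<\infty$, then
\[
\liminf_{\eps\to0}\int_{\Omega\setminus T_\eps}W(\nabla u_\eps)\dd x\ge\int_\Omega\overline{W_\theta}(\nabla u)\dd x.
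\]
\end{proposition}

We will find a length between $\ell$ and $\sqrt b$ on which $u_\eps$ is nearly affine and the fibers are nearly straight. For $\theta>0$, we first need two properties of the cell formula. Write $T^i=(i+\theta S)\times\R$, $\zeta_i(x')=\zeta((x'-i)/\theta)$, and
\[
\Psi(x')=x'-\sum_{i\in\Z^2}\zeta_i(x')(x'-i).
\]
This map is Lipschitz, moves points by less than one, and equals $i$ on $i+\theta S$.

\begin{lemma}[Properties of $W_\theta$]\label{lem:cell}
Let $0<\theta<\frac12$.
\begin{itemize}
\item[(i)] $W_\theta$ is continuous on $\cM$ and satisfies \eqref{W} there.
\item[(ii)] Let $F\in\R^{3\times3}$, $N=N_j\to\infty$, and $v_j\in W^{1,p}(Q_N;\R^3)$. For each $j$, let $R^i_j$ be rotations with a common third column $t_j$. Suppose that
\[
\int_{Q_N}|\nabla v_j|^p\le CN^3,\qquad N^{-p}\int_{Q_N}|v_j-Fx|^p+N^p\sum_i\int_{Q_N\cap T^i}|\nabla v_j-R^i_j|^p=o(N^3).
\]
Then $F\in\cM$ and $\liminf_jN^{-3}\int_{Q_N\setminus T}W(\nabla v_j)\dd x\ge W_\theta(F)$.
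\end{itemize}
\end{lemma}

\begin{proof}
(i) If $R\in SO(3)$ and $Re_3=Fe_3$, then $\sum_i\zeta_i(x')(R-F)(x'-i,0)$ is admissible in \eqref{cell}. This gives the upper bound. The lower bound follows from Jensen's inequality. Given $F,G\in\cM$, choose $P\in SO(3)$ with $PFe_3=Ge_3$ and $|P-I|\le C|F-G|$. If $\varphi$ is admissible for $F$, then $\tilde\varphi=P\varphi+(G-PF)(\Psi(x')-x',0)$ is admissible for $G$, and
\[
|(G+\nabla\tilde\varphi)-(F+\nabla\varphi)|\le C|F-G|(1+|F|+|F+\nabla\varphi|).
\]
By \eqref{plip}, $W_\theta$ is locally Lipschitz.

(ii) We first make the fibers rigid. By Poincar\'e's inequality there are $d^i_j\in\R^3$ with
\[
\|v_j-R^i_jx-d^i_j\|_{W^{1,p}(Q_N\cap T^i)}\le CN\|\nabla v_j-R^i_j\|_{L^p(Q_N\cap T^i)}.
\]
At each height, extend this difference by a fixed linear operator $W^{1,p}(\theta S)\to W_0^{1,p}(Y)$ that is also bounded on $L^p$, and subtract the result from $v_j$. The $p$-th power of the $W^{1,p}$-norm of the total correction is $o(N^3)$. By \eqref{plip}, we may therefore assume that $\nabla v_j=R^i_j$ on $Q_N\cap T^i$. Integration along the fibers gives
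\[
c|t_j-Fe_3|^p\le N^{-p-3}\int_{Q_N}|v_j-Fx|^p\dd x\to0.
\]
Hence $F\in\cM$, and $F_j=(Fe_1|Fe_2|t_j)$ converges to $F$.

Let $\varphi=v_j-F_jx$, and let $\hat\varphi(x')$ be its mean in $x_3$. Then $\int|\varphi|^p=o(N^{p+3})$, and $\hat\varphi=\varphi$ on the fibers. We make $\varphi$ periodic by De Giorgi's slicing argument. Fix a large integer $n$. Within distance $2N/n$ of the top and bottom of $Q_N$, select among $n$ disjoint pairs of layers of thickness $N/n^2$ a pair on which $\int|\nabla\varphi|^p\le CN^3/n$. Let $\chi(x_3)$ pass linearly across these layers from $0$ near the ends to $1$ in the middle, and put
\[
\varphi_1=\chi\varphi+(1-\chi)\hat\varphi.
\]
This function equals $\varphi$ on the fibers and has equal traces at the top and bottom.

In the same way, select a layer near the lateral boundary on which $\int|\nabla\varphi_1|^p\le CN^3/n$, and a cutoff $\tilde\chi(x')$ that varies only inside this layer, vanishes near the lateral boundary, and satisfies $|\nabla\tilde\chi|\le Cn^2/N$. By composing with $\Psi$, we arrange that $\tilde\chi$ is constant on each fiber. Put
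\[
\varphi_2=\tilde\chi\varphi_1+\sum_i(1-\tilde\chi(i))\,\zeta_i(x')\,(R^i_j-F_j)(x'-i,0),
\]
the sum running over the fibers that meet $Q_N$. Since $(R^i_j-F_j)e_3=0$, we have $F_j+\nabla\varphi_2=R^i_j$ on $Q_N\cap T^i$. Also, $\varphi_2$ vanishes on the lateral boundary and has equal traces at the top and bottom. Its periodic extension is thus admissible for $W_\theta(F_j)$.

Both modifications take place on sets of volume at most $CN^3/n$. The terms containing the gradients of the cutoffs contribute at most $C(n^2/N)^p\int|\varphi|^p=o(N^3)$ to the energy. The other terms contribute at most $CN^3/n$, by the choice of the layers and because $\hat\varphi$ is independent of $x_3$. Hence
\[
W_\theta(F_j)\le N^{-3}\int_{Q_N\setminus T}W(\nabla v_j)\dd x+\frac Cn+o(1).
\]
Let $j\to\infty$, use (i), and then let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
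We may assume that the lower limit is a limit. After applying an extension operator, we may also assume that $u_\eps\rightharpoonup u$ in $W^{1,p}(\R^3;\R^3)$, with supports in a fixed ball. We write $g=W_\theta$.

\emph{Step 1: A scale on which $u_\eps$ is nearly affine.} Consider the grid of cubes of side $2^j\lceil\ell/\eps\rceil\eps$ with a vertex at $(-\eps/2,-\eps/2,0)$. Let $P_{\eps,j}$ be the operator that averages over its cubes. Along a subsequence, $\|P_{\eps,j}\nabla u_\eps\|_p$ converges for every $j$. The limits are nonincreasing in $j$, and hence converge as $j\to\infty$. Since
\[
\|\tfrac12(P_{\eps,j}+P_{\eps,2j})\nabla u_\eps\|_p\ge\|P_{\eps,2j}\nabla u_\eps\|_p,
\]
the uniform convexity of $L^p$ implies
\begin{equation}\label{gap}
\lim_{j\to\infty}\limsup_{\eps\to0}\|(P_{\eps,j}-P_{\eps,2j})\nabla u_\eps\|_p=0.
\end{equation}

On the unit cube, let $C_*$ be the Poincar\'e constant, and let $P_j$ average over the dyadic subcubes of side $2^{-j}$. There are $\eta_j\to0$ such that
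\begin{equation}\label{ehrling}
\|v\|_p\le C_*\|P_j\nabla v\|_p+\eta_j\|\nabla v\|_p\qquad\text{whenever }\textstyle\int v=0.
\end{equation}
Otherwise there are $\eta>0$ and, for infinitely many $j$, maps $v_j$ of mean zero with $\|\nabla v_j\|_p=1$ and $\|v_j\|_p\ge C_*\|P_j\nabla v_j\|_p+\eta$. Along a subsequence, $v_j\to v$ and $P_j\nabla v_j\rightharpoonup\nabla v$ in $L^p$, and $v$ violates Poincar\'e's inequality.

From now on, the cubes are those of generation $2j$, and $\sigma=4^j\lceil\ell/\eps\rceil\eps$ is their side. Let $A=A_{\eps,j}$ be affine on each cube $Q$, with the same mean as $u_\eps$ and with gradient $F_Q=\fint_Q\nabla u_\eps$. Applying \eqref{ehrling} to $u_\eps-A$ on each cube, and using \eqref{gap}, we obtain
\begin{equation}\label{affine}
\lim_{j\to\infty}\limsup_{\eps\to0}\sigma^{-1}\|u_\eps-A\|_p=0.
\end{equation}
Note that $\ell/\sigma\le4^{-j}$, and that $\sigma\to0$ and $\sigma/\sqrt b\to0$ for fixed $j$.

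\emph{Step 2: The fibers on this scale.} For a cube $Q\Subset\Omega$, define its defect by
\[
d(Q)=\sigma^{-p}\int_Q|u_\eps-A|^p+\begin{cases}
\displaystyle|Q|\,\big||F_Qe_3|-1\big|+\int_{Q\cap T_\eps}W(\nabla u_\eps)&\text{if }\theta=0,\\[3mm]
\displaystyle(\sigma/\eps)^p\min\sum_i\int_{Q\cap T^i_\eps}|\nabla u_\eps-R^i|^p&\text{if }\theta>0.
\end{cases}
\]
The minimum is taken over families of rotations with a common third column. We claim that
\begin{equation}\label{defect}
\lim_{j\to\infty}\limsup_{\eps\to0}\sum_{Q\Subset\Omega}d(Q)=0.
\end{equation}
The first term of $d(Q)$ is controlled by \eqref{affine}.

Let $\theta=0$. We use the inequality $\fint_J|se+d|\dd s\ge|J||e|/4$, valid for intervals $J$ and $e,d\in\R^3$. It serves to compare neighboring layers in \cite{CK17} and \cite[Proposition~3.1]{DFK21}. Let $J$ be a vertical segment crossing $Q$, and let $t_0$ be the value of $t_\eps$ at its lower end. Then
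\[
\tfrac14|F_Qe_3-t_0|\le\fint_J\Big(\sigma^{-1}|A-y_\eps|+|\partial_3y_\eps-t_\eps|+\sigma|\partial_3t_\eps|\Big)\dd x_3 .
\]
Since $|t_0|=1$, integration and \eqref{center} give
\[
\sum_{Q\Subset\Omega}|Q|\,\big||F_Qe_3|-1\big|\le C\big(\sigma^{-1}\|u_\eps-A\|_p+\ell/\sigma+a^{-1/2}+\sigma b^{-1/2}\big).
\]
Together with \eqref{holes}, this proves \eqref{defect}.

Let $\theta>0$ and fix $j$. Then $N=\sigma/\eps$ does not depend on $\eps$. For every $\eta>0$, \eqref{V} gives $\dist^p(\cdot,SO(3))\le\eta+C_\eta V$. Hence $\int_{T_\eps}\dist^p(\nabla u_\eps,SO(3))\to0$. By \eqref{FJM} with $s=p$, there are rotations $R^i_Q$ with
\[
\sum_{Q\Subset\Omega}\sum_i\int_{Q\cap T_\eps^i}|\nabla u_\eps-R^i_Q|^p\dd x\to0.
\]
By Jensen's inequality and \eqref{center}, the function equal to $R^i_Qe_3$ on $Q\cap(Y_\eps^i\times\R)$ differs from $t_\eps$ by $o(1)$ in $L^1$.

It remains to compare adjacent fibers. Choose $h$ with $\eps\ll h\ll\sqrt b$. In what follows, the norms are taken over the sets on which the functions are defined. By \eqref{center}, for $\alpha=1,2$,
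\[
\Big\|t_\eps-\frac{y_\eps(\cdot+he_3)-y_\eps}h\Big\|_1\le C(a^{-1/2}+hb^{-1/2}),\qquad\|y_\eps(\cdot+\eps e_\alpha)-y_\eps\|_1\le C\eps.
\]
It follows that $\|t_\eps(\cdot+\eps e_\alpha)-t_\eps\|_1\le C(a^{-1/2}+hb^{-1/2}+\eps/h+h)\to0$. Each cube meets only $N^2$ fibers. If $t_Q$ is one of the vectors $R^i_Qe_3$, the triangle inequality therefore gives $\sum_Q\sum_i|Q||R^i_Qe_3-t_Q|\to0$. Replace $R^i_Q$ by a rotation with third column $t_Q$, at distance at most $C|R^i_Qe_3-t_Q|$ from it. This proves \eqref{defect}.

\emph{Step 3: The coarse gradients.} By \eqref{affine} and \eqref{defect}, we can choose $\eps=\eps_j\to0$ and $\delta_j\to0$ such that $\sigma\to0$ and
\[
\sigma^{-1}\|u_\eps-A\|_p+\sum_{Q\Subset\Omega}d(Q)\le\delta_j^2.
\]
Let $F_j=P_{\eps,2j}\nabla u_\eps$, and let $v_j$ be the mollification of $u_\eps$ with radius $\delta_j\sigma$. Then $v_j\rightharpoonup u$ in $W^{1,p}$. At distance more than $\delta_j\sigma$ from the faces of the cubes, $\nabla v_j-F_j$ is the gradient of the mollification of $u_\eps-A$. Its $L^p$-norm on that set is at most $C\delta_j$. Hence $\nabla v_j-F_j\to0$ in measure in $\Omega$. Along a subsequence, $(F_j)$ and $(\nabla v_j)$ generate the same Young measure $\nu$.

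\emph{Step 4: Conclusion.} Fix $m,n\in\mathbb N$ and $\Lambda,\eta>0$. Call $Q\Subset\Omega$ good if $d(Q)\le\delta_j|Q|$ and $\fint_Q|\nabla u_\eps|^p\le\Lambda$. The good cubes cover $\Omega$ up to a set of measure $C/\Lambda+o(1)$. We claim that, for large $j$, every good cube satisfies
\begin{equation}\label{good}
\frac1{|Q|}\int_{Q\setminus T_\eps}W(\nabla u_\eps)\dd x\ge g_m(F_Q)-\eta.
\end{equation}
If not, there are good cubes $Q_j$ violating \eqref{good} along a subsequence, with $F_{Q_j}\to F$. If $\theta=0$, then $F\in\cM$. Moreover, after rescaling to the unit cube and subtracting constants, the maps $u_\eps|_{Q_j}$ converge weakly in $W^{1,p}$ to $x\mapsto Fx$. By lower semicontinuity and the bound on $d(Q_j)$, the lower limit of the left-hand side of \eqref{good} is at least $W(F)=g(F)$. If $\theta>0$, Lemma~\ref{lem:cell}\,(ii) gives the same conclusions after rescaling by $\eps$. Since $g_m$ is continuous and $g_m\le g$ on $\cM$, we have a contradiction.

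Summing \eqref{good} over the good cubes, we find
\[
\liminf_{j\to\infty}\int_{\Omega\setminus T_\eps}W(\nabla u_\eps)\dd x\ge\int_\Omega\langle\nu_x,\min\{g_m,n\}\rangle\dd x-\frac{Cn}\Lambda-\eta|\Omega|.
\]
Let $\eta\to0$, $\Lambda\to\infty$ and $n\to\infty$, in this order. By \eqref{YM}, the left-hand side is at least $\int_\Omega g_m^\qc(\nabla u)\dd x$. Monotone convergence in $m$ completes the proof.
\end{proof}

\section{Homogenization below the bending regime}\label{sec:sub}

It remains to construct the recovery sequences for $\beta=0$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
\emph{Step 1: Reduction of {\rm(i)} to smooth maps.} The lower bound follows from Propositions~\ref{prop:center} and~\ref{prop:lower}. The $\Gamma$-upper limit is lower semicontinuous. By Proposition~\ref{prop:relax}, it therefore suffices to prove that
\begin{equation}\label{ub}
\Gamma\text{-}\limsup_{\eps\to0}E_\eps(w)\le\int_\Omega W_\theta(\nabla w)\dd x
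\end{equation}
for $w\in C^\infty(\overline\Omega;\R^3)$ with $|\partial_3w|=1$. If $\theta=0$, this follows from Proposition~\ref{prop:insert} by letting $\eps\to0$ and then $\delta\to0$, because $b\to0$.

\emph{Step 2: Proof of \eqref{ub} for $\theta>0$.} Fix a small $\eta>0$. In this step, $C$ may depend on $w$ but not on $\eta$, while the terms $O(\eps)$ may depend on all the choices we make.

Take finitely many disjoint closed cubes $K\subset\Omega$ of diameter at most $\eta$, and cutoffs $\chi_K\in C_c^\infty(\operatorname{int}K;[0,1])$ such that the sets $\{\chi_K=1\}$ cover $\Omega$ up to measure $\eta$. Let $F_K$ be the value of $\nabla w$ at the center of $K$, and let $\varphi_K$ be admissible and optimal up to $\eta$ in \eqref{cell} for $F_K$. The mean of $|\nabla\varphi_K|^p$ over a period is at most $C$. On $T^i$, the matrix $F_K+\nabla\varphi_K$ is a constant rotation $P^i_K$, by \eqref{FJM}. Periodicity implies that $P^i_Ke_3=F_Ke_3$ and that $\varphi_K$ is bounded on $T$. For $i\in I_\eps$, set
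\[
G_i(s)=\nabla w(\eps i,s)+\sum_K\chi_K(\eps i,s)(P_K^i-F_K),
\]
so that $G_ie_3=\partial_3w(\eps i,\cdot)$.

There are frames $R_i:[0,L]\to SO(3)$, Lipschitz uniformly in $i$ and $\eps$, with
\[
R_ie_3=G_ie_3,\qquad|R_i(s)-P^i_K|\le C\eta\quad\text{if }(\eps i,s)\in K.
\]
Indeed, inside $K$ we compose $P^i_K$ with the smallest rotation taking $F_Ke_3$ to $\partial_3w(\eps i,s)$. Outside the cubes, which lie at positive distance from each other, we interpolate the angle of twist relative to a parallel frame. Define
\[
u_\eps(x)=w(x)+\eps\sum_K\chi_K(x)\varphi_K\Big(\frac x\eps\Big)+\sum_{i\in I_\eps}\zeta_i\Big(\frac{x'}\eps\Big)(R_i-G_i)(x_3)\,(x'-\eps i,0).
\]
Then $u_\eps\to w$ in $L^p$. On $T^i_\eps$ we have $\nabla u_\eps=R_i+O(\eps)$. The energy of the fibers is therefore $O(k\eps^2)=O(b)$, which tends to zero.

On $\{\chi_K=1\}$, we have $|\nabla u_\eps-F_K-\nabla\varphi_K(x/\eps)|\le C\eta+O(\eps)$. On the rest of $\Omega$, $|\nabla u_\eps|\le C+\sum_K\chi_K|\nabla\varphi_K(x/\eps)|$, up to a term that tends to zero in $L^p$. By \eqref{plip} and periodicity,
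\[
\limsup_{\eps\to0}E_\eps(u_\eps)\le\sum_K|\{\chi_K=1\}|\,W_\theta(F_K)+C\eta.
\]
Since $W_\theta$ is continuous, \eqref{ub} follows as $\eta\to0$.

\emph{Step 3: Proof of {\rm(ii)}.} We have $r^2/\ell^2=b/(a\ell^2)\to0$. By the definition of $\ell$, this forces $r/\eps\to0$. The lower bound is then given by Proposition~\ref{prop:center} and \eqref{matrixlb}, whose proof does not depend on $\beta$.

For the upper bound, Lemma~\ref{lem:corr}\,(i) allows us to consider only $w\in C^\infty(\overline\Omega;\R^3)$ with $\max|\partial_3w|<1$. Choose $\lambda=\lambda_\eps$ with $\sqrt b\ll\lambda\ll\ell$, and let $y_i=w_\lambda(\eps i,\cdot)$, with $w_\lambda$ from Lemma~\ref{lem:corr}\,(ii). By Lemma~\ref{lem:thick}, $\cR_r(y_i)\le C\lambda^{-2}$. Let $\psi_i$ be an admissible perturbation realizing such a bound.

Fix $0<\delta<\frac12$. For small $\eps$ there is a Lipschitz function $\hat\zeta_\eps:\R^2\to[0,1]$, equal to $1$ on $B_{\kappa r}$ and to $0$ outside $B_{\delta\eps}$, such that
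\[
|x'||\nabla\hat\zeta_\eps(x')|\le C,\qquad\eps^{-2}\int_{\R^2}|\nabla\hat\zeta_\eps|^p\dd x'\le C_\delta\,\ell^{-p}.
\]
One can take $\zeta(\kappa x'/(\delta\eps))$ if $p>2$, $\zeta(x'/(\kappa r))$ if $p<2$, and the logarithmic interpolation between the two radii if $p=2$. Set
\[
u_\eps(x)=w(x)+\sum_{i\in I_\eps}\Big(\hat\zeta_\eps(x'-\eps i)\big(y_i(x_3)-w(x)\big)+\psi_i(x'-\eps i,x_3)\Big).
\]
Then $u_\eps\to w$ uniformly. The energy of the fibers is at most $Cb\lambda^{-2}$, which tends to zero. Since $|y_i(x_3)-w(x)|\le C(\lambda+|x'-\eps i|)$,
\[
\int_\Omega|\nabla(u_\eps-w)|^p\dd x\le C\delta^2+C_\delta(\lambda/\ell)^p.
\]
By \eqref{plip}, $\limsup_\eps E_\eps(u_\eps)\le\int_\Omega W(\nabla w)\dd x+C\delta^{2/p}$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\end{document}
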